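\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\mms}{\mathrm{MMS}}
\newcommand{\mmsrank}{\textnormal{\textsc{MmsRank}}}
\newcommand{\fvs}{\textnormal{\textsc{FvsNum}}}

\title{Maximin Share Guarantees for Every Graphical Cake}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a cake laid out along the edges of a graph, of which each of $n$ agents must receive a connected piece. Elkind, Segal-Halevi, and Suksompong guaranteed every agent her $1$-out-of-$(n+r)$ maximin share, where $r$ is the feedback vertex set number of the graph. For additive valuations we remove the dependence on the graph: a $1$-out-of-$(2n-2)$ maximin allocation always exists, whereas about $3n/2$ parts can be necessary. Our method also gives every agent a third of her ordinary maximin share, which settles an open question on connected allocations of indivisible goods. For monotone valuations, we show that the term $r$ is optimal up to a constant factor on every graph, but is not always exactly optimal. Finally, we show that under separation constraints the bound $n+r$ needs no assumption on edge lengths.
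\end{abstract}

\section{Introduction}

Cake cutting asks how a divisible resource should be shared among agents who value its parts differently. The resource is traditionally an interval. To capture networks such as roads, Bei and Suksompong~\cite{BS} replaced the interval by a graph and required each agent's share to be connected.

When a junction can have only one owner, no fixed fraction of the total value can be promised, even on stars. Elkind, Segal-Halevi, and Suksompong~\cite{ESS} therefore turned to the \emph{maximin share}~\cite{Budish}. An agent's $1$-out-of-$k$ maximin share is the value that she secures by marking $k$ disjoint connected pieces and taking the worst one. Their main result is that $k=n$ is attainable on forests and, more generally, that $k=n+\fvs(G)$ is attainable on a graph $G$, where $\fvs(G)$ is the least number of vertices meeting all cycles. This holds for arbitrary monotone valuations. It also holds when the pieces must be at distance at least $s$ from one another, provided that $G$ is a forest or has no edge shorter than~$s$.

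Bei, Hummel, and Suksompong~\cite{BHS} recently examined how far this bound can be improved. Write $\mmsrank(G)$ for the least $r$ such that $k=n+r$ is attainable on $G$ for all $n$ and all monotone valuations. They showed that $\mmsrank(G)$ is at least the maximum number of disjoint cycles, which determines it up to a logarithmic factor. They also proved that $k=n+(n-1)\mathrm{tw}(G)$ is attainable, where $\mathrm{tw}$ denotes treewidth. For additive valuations, they showed that $k=2$ suffices for two agents and that $k=n$ can fail for each $n\ge3$. For three or more additive agents, the upper bounds in both papers grow with the graph, while the lower bound is only $n+1$.

\subsection{Our Contributions}

In Section~\ref{sec:additive}, we consider additive valuations without separation. Our main result is that $k=2n-2$ is attainable on \emph{every} graph. We also show that $k\ge\lfloor(3n-1)/2\rfloor$ can be necessary, so our bound is optimal for $n\in\{2,3\}$ and within a factor of $4/3$ for all $n$. The same proof gives every agent at least $n/(3n-2)>1/3$ times her ordinary maximin share. Both guarantees hold for indivisible goods on a graph as well. In that model, the existence of a constant-factor guarantee was an open problem~\cite[Question~1]{BDLPR}.

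The difficulty is that one piece of small value can disconnect everything that another agent wants. We therefore do not hand out pieces one by one. We instead maintain a family of tentative allocations indexed by a simplex, add the agents to this family in turn, and select an allocation at the end by a fixed-point argument.

In Section~\ref{sec:monotone}, we turn to monotone valuations. We close the logarithmic gap by proving that $\mmsrank(G)=\Theta(\fvs(G))$. We also exhibit graphs with $\mmsrank(G)<\fvs(G)$, answering Open Problem~3.5(a) of~\cite{ESS}. In Section~\ref{sec:separation}, we answer another question from that paper by showing that $k=n+\mmsrank(G)$ is attainable under any separation constraint, whatever the edge lengths.

\subsection{Additional Related Work}

Connected allocations of indivisible goods were introduced by Bouveret et al.~\cite{Bouveret}, who proved that maximin allocations exist on trees. Constant-factor guarantees are known for cycles~\cite{LT}, for $d$-claw-free graphs with $d$ fixed~\cite{Lonc}, and for block-cactus graphs, complete multipartite graphs, and split graphs with a bounded number of agent types~\cite{BDLPR}. Without connectivity constraints, $k=2n-2$ was obtained by Aigner-Horev and Segal-Halevi~\cite{AS}, and Ezra and Garbuz~\cite{EG} recently reached $k=n+O(\sqrt{n\log n})$. Our lower bound shows that the latter result does not extend to graphs.

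Our fixed-point tool is the ``secretive'' KKM theorem of Asada et al.~\cite{Asada}. Topological arguments for connected partitions go back to Lov\'asz~\cite{Lovasz}, and labeling a simplex by mutually compatible sets is an idea of Aharoni and Haxell~\cite{AH}.

\section{Preliminaries}

The set of agents is $[n]=\{1,\dots,n\}$, and the cake is a finite graph $G$, not necessarily connected, whose edges are intervals. A \emph{piece} is a finite union of subintervals of edges. Agent $i$ has a nonnegative, monotone, and continuous valuation $v_i$. It is \emph{additive} if the value of a disjoint union is the sum of the values.

A \emph{$k$-partition} consists of $k$ nonempty connected pieces, called \emph{parts}, no two of which share a point. The parts need not cover $G$. An \emph{allocation} gives pairwise disjoint connected pieces to the agents. Given a separation parameter $s\ge0$, the pieces of a partition or allocation must also be at distance at least $s$ from one another along $G$. We take $s=0$ until Section~\ref{sec:separation}.

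\begin{definition}
The \emph{$1$-out-of-$k$ maximin share} $\mms_i^k$ is the maximum of $\min_{P\in\mathbf P}v_i(P)$ over all $k$-partitions $\mathbf P$. A \emph{$1$-out-of-$k$ maximin allocation} gives each agent $i$ value at least $\mms_i^k$.
\end{definition}

The maximum is attained~\cite{ESS}. Given one partition per agent, a \emph{transversal} is an allocation in which each agent receives one of her own parts. We use two known facts.

\begin{fact}[{\cite[proofs of Theorems 3.2 and 3.4]{ESS}}]\label{fact:forest}
If each of $n$ agents has at least $n$ parts and the union of all parts contains no cycle, then a transversal exists. Consequently, $n+\fvs(G)$ parts per agent suffice on any graph $G$.
\end{fact}

\begin{fact}[{\cite[Proposition 4.1]{BHS}}]\label{fact:equiv}
A $1$-out-of-$k$ maximin allocation of $G$ exists for all monotone valuations of $n$ agents if and only if every collection of $n$ $k$-partitions of $G$ has a transversal.
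\end{fact}

In the model of \emph{indivisible goods}, the goods are the vertices of a finite graph, and each agent has a nonnegative additive valuation on them. A \emph{bundle} is a nonempty connected set of goods. Maximin shares and allocations are defined with bundles in place of connected pieces.

Additive guarantees for goods carry over to cakes. Indeed, fix an optimal partition for each agent, and mark all vertices of $G$ and all endpoints of the parts. Regard the marked points and the open intervals between them as goods, with each interval adjacent to its endpoints. Then every part is a bundle, and every bundle is a connected piece.

\section{No Separation}

\subsection{Additive Valuations}\label{sec:additive}

We first show that the number of parts may have to exceed $n$ by a constant factor. As in the work of Kurokawa et al.~\cite{KPW}, we perturb a common valuation that has few exact partitions. Here the perturbation must defeat every triple of agents at once.

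\begin{proposition}\label{prop:lower}
For every $n\ge2$, there exist a cake and $n$ additive valuations that admit no $1$-out-of-$\lfloor3(n-1)/2\rfloor$ maximin allocation.
\end{proposition}

\begin{proof}
Let $Z=\{0,1,2\}^n$, and call the sets $S_{\ell,a}=\{z\in Z:z_\ell=a\}$ \emph{slabs}. Consider the affine space of weightings $w:Z\to\mathbb R$ that give every slab weight $1$. It contains a positive point, namely the uniform weighting. If $w(B)$ is constant on this space for some $B\subseteq Z$, then the indicator of $B$ is a linear combination of slab indicators, so it has the form $\sum_\ell\phi_\ell(z_\ell)$. Two nonconstant summands would produce at least three values, so $B$ is a union of slabs for a single coordinate. Hence a generic positive $w$ in this space gives weight $1$ to the slabs and to no other set.

Fix such a $w$. Let $\phi(0)=2$ and $\phi(1)=\phi(2)=-1$, and put
\[
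v_i(z)=w(z)+\delta\sum_{\ell\ne i}\phi(z_\ell),
\]
where $\delta>0$ is so small that all values are positive and $w(B)<1$ implies $v_i(B)<1$. Agent $i$ values each $S_{i,a}$ at $1$, but values $S_{\ell,1}$ and $S_{\ell,2}$ below $1$ for $\ell\ne i$. Suppose that three agents receive disjoint sets of value at least $1$. As $w(Z)=3$, each set has weight exactly $1$, so the sets are the three slabs of one coordinate $\ell$. Two of these are acceptable only to agent $\ell$, a contradiction.

Now take a complete graph on $Z$ with worthless edges, and attach to each $z$ a pendant edge worth $v_i(z)<1$ to agent $i$. A connected piece of value at least $1$ must contain a vertex of $Z$, and is worth at most the total of $v_i(z)$ over the vertices $z\in Z$ that it contains. Thus every agent has three disjoint connected pieces of value $1$, but at most two agents can obtain value $1$ simultaneously.

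Take $\lfloor(n-1)/2\rfloor$ disjoint copies of this cake. If $n$ is even, add an isolated edge with value $1$ spread uniformly for all agents. Every agent has $\lfloor3(n-1)/2\rfloor$ parts of value $1$, and at most $n-1$ agents can obtain that value.
\end{proof}

We now state our main results. Both hold for cakes and for indivisible goods.

\begin{theorem}\label{thm:ordinal}
For every graph and any $n\ge2$ agents with additive valuations, a $1$-out-of-$(2n-2)$ maximin allocation exists.
\end{theorem}

\begin{theorem}\label{thm:third}
For every graph and any $n\ge2$ agents with additive valuations, there is an allocation that gives each agent $i$ value at least $\frac{n}{3n-2}\cdot\mms_i^n$.
\end{theorem}

We derive both theorems from one lemma on goods. It involves two kinds of bundles, defined with respect to a valuation $v$.
\begin{itemize}
\item A bundle $X$ is \emph{plain}, with \emph{weight} $1$, if $v(X)\ge1$.
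\item A bundle $X$ is \emph{centered}, with \emph{weight} $w\in[1,2]$, if $v(X)\ge w+1$ and $X$ has a rooted spanning tree in which every branch has value at most $1$. We call the root the \emph{hub}. A \emph{branch} is a component of the tree minus the hub.
\end{itemize}

\begin{lemma}\label{lem:main}
Let $n\ge2$. Suppose that every agent has at least $n$ disjoint bundles, each designated as either plain or centered for her valuation, with total weight at least $2n-2$. Then some allocation gives every agent value at least $1$.
\end{lemma}

The proof uses two standard tools. Let $\Delta=\{x\in\mathbb R^n_{\ge0}:\sum_cx_c=1\}$. A \emph{polyhedron} is a finite union of convex polytopes, and negative dimension means emptiness. Piecewise linear maps are continuous and have finitely many pieces.

\begin{lemma}\label{lem:generic}
If $Q$ is a polyhedron and $f:Q\to\mathbb R^r$ is piecewise linear, then $\dim f^{-1}(\theta)\le\dim Q-r$ for almost all $\theta\in\mathbb R^r$.
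\end{lemma}

\begin{proof}
Triangulate $Q$ so that $f$ is affine on each simplex. On a simplex where $f$ has rank $r$, the fibers have codimension at least $r$. The image of any other simplex has measure zero.
\end{proof}

\begin{lemma}[Asada et al.~\cite{Asada}]\label{lem:kkm}
For each $i\in[n-1]$, let $C_{i,1},\dots,C_{i,n}$ be closed sets covering $\Delta$, with $x_c>0$ on $C_{i,c}$. Then there is a point $x$ such that for every $c\in[n]$, some bijection $\pi:[n-1]\to[n]\setminus\{c\}$ satisfies $x\in C_{i,\pi(i)}$ for all $i$.
\end{lemma}

\begin{proof}
We recall the argument. For small $\delta>0$, let $f_i:\Delta\to\Delta$ have coordinates proportional to $\max\{0,\delta-\operatorname{dist}(x,C_{i,c})\}$. The average of the $f_i$ maps every face into itself, so it is surjective, and sends some point $x^\delta$ to the barycenter. Every coordinate of $\sum_if_i(x^\delta)$ is then less than $1$. Hence any $t\ge1$ of the vectors $f_i(x^\delta)$ have more than $t$ coordinates in the union of their supports. Let $\delta\to0$ along a sequence on which the supports are constant and $x^\delta$ converges, and apply Hall's theorem.
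\end{proof}

Here is the idea for plain bundles. At each point of $\Delta$, the first $j$ agents request bundles, and general position keeps the number of requests at most $n-1+j$. The next agent enlarges the requested bundles so that they cover her own parts, and picks the best one. As the point moves, her parts must occasionally pass from one bundle to another, and a part is unusable at such a moment. However, she only needs to be satisfied on a set of dimension $n-1-j$, so at most $n-1-j$ of her parts are unusable at once. These two numbers add up to $2n-2$.

Formally, a \emph{request} $\lambda$ consists of a \emph{color} $c_\lambda\in[n]$, a set $A_\lambda$ that is empty or a bundle, and a piecewise linear function $g_\lambda:\Delta\to\mathbb R_{\ge0}$. It is \emph{active} at $x$ if $g_\lambda(x)=0$. A \emph{plan} is a finite family of requests of which at least one is active at every point. Given plans for agents $1,\dots,j$ and an index $i\le j$, let $D_i$ be the polyhedron on which each of the agents $1,\dots,i$ has at least two active requests. In particular, $D_0=\Delta$. The plans are \emph{valid} if the following hold:
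\begin{enumerate}[(i)]
\item If $\lambda$ is active at $x$, then $x_{c_\lambda}>0$.
\item If $\lambda$ and $\mu$ are active at a common point and $c_\lambda\ne c_\mu$, then $A_\lambda\cap A_\mu=\emptyset$.
\item If a request $\lambda$ of agent $i$ is active at a point of $D_{i-1}$, then $v_i(A_\lambda)\ge1$.
\item For each $r\ge0$, the points at which at least $j+r$ requests are active form a polyhedron of dimension at most $n-1-r$.
\end{enumerate}

\begin{lemma}\label{lem:extend}
Under the assumptions of Lemma~\ref{lem:main}, valid plans for agents $1,\dots,j$, where $1\le j<n$, can be extended to valid plans for agents $1,\dots,j+1$.
\end{lemma}

\begin{proof}
Let $X_1,\dots,X_k$ be the given bundles of agent $j+1$. We call them parts, and measure all values by $v_{j+1}$. Call the existing requests \emph{old}. Fix linear orders on the old requests and on the goods, and a rooted tree as above for each centered part.

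\medskip\noindent\underline{Step 1: Revealing the old requests gradually.}
Call an old request $\lambda$ \emph{near} $x$ if $g_\lambda(x)\le\varepsilon$. By compactness and (i), we can choose $\varepsilon>0$ so that, for every $x$, the requests near $x$ are all active at some common point and satisfy $x_{c_\lambda}>0$. By (ii), requests near $x$ with different colors have disjoint sets. By (iv) with $r=n$,
\begin{equation}\label{eq:near}
\text{at most $n-1+j$ requests are near any point.}
\end{equation}

For each old request $\lambda$, form a list. It starts with $k$ \emph{tokens}, one for each part, and continues with the goods of $A_\lambda$, ordered so that every nonempty initial segment of them is connected. Assign strictly decreasing thresholds in $(0,\varepsilon)$ to the entries of the list. An entry is \emph{visible} at $x$ if $g_\lambda(x)$ is below its threshold, and \emph{critical} at $x$ if $g_\lambda(x)$ equals its threshold. If an entry is not critical at $x$, its visibility is constant in a neighborhood of $x$. Let $A_\lambda(x)$ be the set of visible goods in the list. It is empty or a bundle, and it equals $A_\lambda$ when $\lambda$ is active.

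By (iv) with $r=j$, we have $\dim D_j\le n-1-j$. Applying Lemma~\ref{lem:generic} to every set of $n-j$ entries, we can choose the thresholds so that
\begin{equation}\label{eq:critical}
\text{at most $n-1-j$ entries, over all lists, are critical at any point of $D_j$.}
\end{equation}

\medskip\noindent\underline{Step 2: Coloring the goods.}
For each $x\in\Delta$, we define a partial coloring of the goods. The goods in $A_\lambda(x)$ receive color $c_\lambda$, and are called \emph{held}. No conflict arises, since only requests near $x$ contribute.

Each part $X_t$ also has a \emph{default color}. Consider the requests whose token for $X_t$ is visible. There is at least one, since all entries of an active request are visible. If $X_t$ is centered and some of these requests $\lambda$ have its hub in $A_\lambda$, the default color is their common color. Otherwise it is the color of the first of the requests under consideration. We color the rest of $X_t$ as follows.
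\begin{itemize}
\item If $X_t$ is plain and has no held good, all its goods receive the default color.
\item If $X_t$ is plain and has a held good, each connected component of its non-held goods copies the color of the first held good of $X_t$ adjacent to that component.
\item If $X_t$ is centered, its hub receives the default color. Going down the tree, every other non-held good copies the color of its parent.
\end{itemize}
If a hub lies in $A_\lambda(x)$, then all tokens of $\lambda$ are visible, so the default color is $c_\lambda$. Hence the coloring is well defined. Every color $c$ that it uses satisfies $x_c>0$.

\medskip\noindent\underline{Step 3: Finding a bundle.}
Fix $x\in D_j$. Call a colored good \emph{stable} if it keeps its color throughout a neighborhood of $x$. Held goods are stable. We show that some bundle of value at least $1$ consists of stable goods of a single color.

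Let $e_0$ and $e_1$ be the numbers of critical entries at $x$ that are tokens and goods, respectively. First discard every part with a critical token. Suppose that $q$ centered parts remain. The remaining parts have total weight at least $2n-2-2e_0$, and their default colors are constant around $x$. Next, discard every plain part and every branch that contains a critical good. Each plain part counted for $1$ in the total weight, and each branch is worth at most $1$. By \eqref{eq:critical}, the surviving goods of the parts are therefore worth at least
\begin{equation}\label{eq:value}
(2n-2-2e_0)+q-e_1\ \ge\ (n-1+j-e_0)+q.
\end{equation}
All surviving goods are stable. Indeed, the color of a hub is the default color, and the coloring of a plain part or branch is determined by the default color together with its own held goods and their colors.

If a surviving plain part has no held good, it is the bundle we seek. Otherwise, every surviving good that is neither held nor a hub has copied its color, along a path of surviving goods, from a held good or one of the $q$ hubs. We can therefore enlarge the nonempty sets $A_\lambda(x)$ and these $q$ hubs into monochromatic bundles of stable goods that together cover all surviving goods.

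A request has at most one critical entry. If that entry is a token, the request is near $x$ and $A_\lambda(x)=\emptyset$. By \eqref{eq:near}, we have thus formed at most $(n-1+j-e_0)+q$ bundles. We have formed at least one, from an active request of agent $1$. By \eqref{eq:value} and additivity, one of them has value at least $1$.

\medskip\noindent\underline{Step 4: The new plan.}
To each $x\in D_j$, associate the bundle and color from Step~3, and an open neighborhood of $x$ on which the bundle keeps this color. To each $x\notin D_j$, associate the empty set, a color $c$ with $x_c>0$, and an open neighborhood that avoids $D_j$ and on which coordinate $c$ is positive. Choose a finite subcover $(U_\mu)_{\mu\in\Lambda}$ of $\Delta$, with associated sets $A_\mu$ and colors $c_\mu$.

Let $(f_\mu)$ be a piecewise linear partition of unity with $f_\mu=0$ outside $U_\mu$. For constants $\gamma_\mu\in(0,1/|\Lambda|)$, put
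\[
g_\mu=\max_{\nu\in\Lambda}(f_\nu+\gamma_\nu)-(f_\mu+\gamma_\mu).
\]
This defines a plan. The maximum exceeds $1/|\Lambda|$, so $\mu$ is active only inside $U_\mu$. Properties (i) and (iii) follow. For every request $\lambda$ active at a point $y$, old or new, all of $A_\lambda$ has color $c_\lambda$ in the coloring at $y$. This gives (ii).

Finally, if $b+1$ given new requests $\mu_0,\dots,\mu_b$ are active, then $f_{\mu_t}-f_{\mu_0}=\gamma_{\mu_0}-\gamma_{\mu_t}$ for all $t\in[b]$. The points with at least $j+a$ active old requests form a polyhedron of dimension at most $n-1-a$. By Lemma~\ref{lem:generic}, for almost all choices of the constants, the $b$ equations reduce this dimension to at most $n-1-a-b$. Only finitely many choices of $a\ge0$ and $\mu_0,\dots,\mu_b$ are relevant, so one choice of constants works for all of them. This gives (iv).
\end{proof}

We can now prove the main lemma and deduce the two theorems.

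\begin{proof}[Proof of Lemma~\ref{lem:main}]
Agent $1$ has $n$ disjoint bundles of value at least $1$. Let her request the $c$-th of them with color $c$ and function $\max_dx_d-x_c$. This plan is valid. By Lemma~\ref{lem:extend}, we obtain valid plans for all $n$ agents.

For $i<n$, let $C_{i,c}$ be the set of points at which agent $i$ has an active request of color $c$. By (i), Lemma~\ref{lem:kkm} applies and yields a point $x$. Since any one color can be avoided, each agent $i<n$ has active requests of at least two colors at $x$. Hence $x\in D_{n-1}$, and by (iii) every request active at $x$ is worth at least $1$ to its agent. Take an active request of agent $n$, say of color $c$, and use the bijection for $c$ to select active requests of the other agents. The selected requests have distinct colors, so their bundles are disjoint by (ii).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:ordinal} and~\ref{thm:third}]
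It suffices to consider goods. If all the relevant maximin shares are zero, there is nothing to prove. Otherwise, replace the valuation of each agent whose share is zero by that of an agent whose share is positive.

For Theorem~\ref{thm:ordinal}, scale the valuations so that $\mms_i^{2n-2}=1$, and apply Lemma~\ref{lem:main} with $2n-2$ plain bundles per agent.

For Theorem~\ref{thm:third}, scale them so that $\mms_i^n=3-2/n$. Take a spanning tree of a part in an optimal $n$-partition of agent $i$. If some edge splits the tree into two sides of value at least $1$, we obtain two plain bundles. Otherwise, direct each edge away from a side of value less than $1$. The tree has a sink, and with this sink as its hub, the part is centered with weight $2-2/n$. The $n$ parts thus yield total weight at least $2n-2$. Lemma~\ref{lem:main} gives each agent value at least $1=\frac{n}{3n-2}\cdot\mms_i^n$.
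\end{proof}

Proposition~\ref{prop:lower} shows that Theorem~\ref{thm:ordinal} is optimal for $n\in\{2,3\}$. We have not been able to close the gap for larger $n$.

\begin{open}\label{open:additive}
Does every cake admit a $1$-out-of-$\lfloor(3n-1)/2\rfloor$ maximin allocation for any $n$ agents with additive valuations?
\end{open}

\subsection{Monotone Valuations}\label{sec:monotone}

Without additivity, the feedback vertex set number turns out to be the right parameter on every graph. We make no attempt to optimize the constant.

\begin{theorem}\label{thm:linear}
Every graph $G$ satisfies $\fvs(G)/700\le\mmsrank(G)\le\fvs(G)$.
\end{theorem}

The upper bound is that of~\cite{ESS}. For the lower bound, we extend the shifted partitions used on disjoint cycles in~\cite{ESS,BHS} to arbitrary orientations. Minors below may have loops and parallel edges. For a directed multigraph $J$, let $\tau(J)$ be the least number of vertices meeting all directed cycles, including loops.

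\begin{lemma}\label{lem:orient}
If $J$ is an orientation of a minor of $G$, then $\mmsrank(G)\ge\tau(J)$.
\end{lemma}

\begin{proof}
Represent the vertices of $J$ by disjoint connected subgraphs $B_u$ of $G$, and its arcs by open edges joining them. Split each loop into two arcs by making its midpoint a new vertex. This does not change $\tau=\tau(J)$. Let $k$ be the resulting number of vertices, and put $n=k-\tau+1$.

Identify each arc with $(0,1)$, following its direction, and let agent $i$ cut every arc at $i/(n+1)$. Her part at $u$ consists of $B_u$, the initial segments of the arcs leaving $u$, and the final segments of the arcs entering $u$. In a transversal, the agents occupy $n$ distinct vertices. If $i$ occupies $u$, $i'$ occupies $u'$, and there is an arc from $u$ to $u'$, then disjointness forces $i<i'$. The $\tau-1$ unoccupied vertices would therefore meet all directed cycles, which is impossible. So $k=n+\tau-1$ parts do not suffice, and Fact~\ref{fact:equiv} applies.
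\end{proof}

\begin{lemma}\label{lem:random}
A multigraph with $N$ vertices, $m$ edges, and degrees at most $d$, where $d\ge1$, has an orientation $J$ with $\tau(J)\ge(m-N\log_2(d+2))/d$.
\end{lemma}

\begin{proof}
Orient the edges independently and uniformly at random. We use the standard fact that an acyclic orientation is determined by its out-degrees: two orientations with equal out-degrees differ on a union of directed cycles. Deleting a vertex set $S$ leaves at least $m-d|S|$ edges, so the remainder is acyclic with probability at most $(d+1)^{N-|S|}2^{d|S|-m}$. Summing over all $S$ with $|S|\le t$ gives at most $(d+2)^N2^{dt-m}$, which is less than $1$ whenever $t$ is below the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
We begin as in Simonovits's proof of the Erd\H{o}s--P\'osa theorem~\cite{Simonovits}. Let $H$ be a maximal subgraph of $G$ with all degrees in $\{2,3,4\}$. Let $U$ consist of the vertices of degree at least $3$ in $H$, together with one vertex from each component of $H$ that is a cycle.

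Suppose that a cycle $C$ of $G$ avoids $U$. Then $C\not\subseteq H$, and all vertices common to $C$ and $H$ have degree $2$ in $H$. If there is at most one such vertex, we can add $C$ to $H$. Otherwise, we can add a subpath of $C$ that meets $H$ exactly in its two ends. Both cases contradict maximality, so $|U|\ge\fvs(G)$.

Suppress the vertices of $H$ outside $U$, obtaining a minor on $U$. Since $\tau$ is additive over components, by Lemma~\ref{lem:orient} it suffices to show that a component with $t$ vertices has an oriented minor with $\tau\ge t/700$. If $t\le700$, a single directed cycle suffices.

If $t>700$, all degrees in the component are $3$ or $4$. Root a spanning tree at a leaf, and repeatedly cut off a lowest rooted subtree with at least $21$ vertices. Together with the remainder, this splits the tree into $N\le t/21+1$ subtrees with at most $61$ vertices each. Contracting them leaves at least $3t/2-(t-N)=t/2+N$ edges, and degrees at most $4\cdot61-2\cdot60=124$. Lemma~\ref{lem:random} gives an orientation with
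\[
\tau\ge\frac{t/2-6N}{124}\ge\frac{3t/14-6}{124}\ge\frac{t}{700}.\qedhere
\]
\end{proof}

Equality holds in the upper bound for cactus graphs and for $K_4$~\cite{BHS}. We show next that it does not hold in general.

\begin{theorem}\label{thm:strict}
If $G$ is a disjoint union of $q\ge15$ copies of $K_4$, then $\mmsrank(G)\le2q-1<\fvs(G)$.
\end{theorem}

The reason is that one part can be saved on $K_4$ when we may choose whom to serve from a large pool.

\begin{lemma}\label{lem:k4}
Let $u\ge1$, let $M$ and $P$ be disjoint sets of agents with $|P|>15(u-1)$, and put $m=|M|+u$. Suppose that on the cake $K_4$, each agent in $M$ has at least $m+2$ parts and each agent in $P$ has at least $m+1$ parts. Then there is a transversal for $M$ together with some $u$ agents of $P$.
\end{lemma}

\begin{proof}
Fix a vertex $w$. Suppose that for some other vertex $y$, there are $u$ agents in $P$ with at most one part meeting $\{w,y\}$. Then we delete $w$ and $y$ and apply Fact~\ref{fact:forest}. Otherwise, after dropping at most $3(u-1)$ agents from $P$, we are left with $N>12(u-1)$ agents $a$, each with a part $X_a$ that contains $w$ and no other vertex.

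Such a part is a star with three possibly empty legs. For any two stars, the legs on each edge are nested, and on two of the three edges the inclusion goes the same way. Hence there is a neighbor $x$ of $w$ with the following property: writing $X'_a$ for $X_a$ without its leg toward $x$, the sets $X'_a$ and $X'_b$ are nested for at least $N(N-1)/6$ pairs $\{a,b\}$.

Discard all parts containing $x$. Repeat the following while fewer than $u$ agents of $P$ have been served and some unserved agent has a part inside the open edge $xw$. Among all such parts, take one that extends least far toward $w$, give it to its owner, and discard all parts meeting it. Every discarded part contains a final segment of the allocated one, so each agent loses at most one part per round.

Suppose that afterwards $m'$ agents remain to be served, $u'$ of whom must come from $P$. Unserved agents have at least $m'$ parts if they are in $P$, and at least $m'+1$ if they are in $M$. If at least $u'$ unserved agents $a\in P$ have lost $X_a$, which includes the case $u'=0$, we delete $w$ and finish by Fact~\ref{fact:forest}.

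Otherwise, at most $u-1$ of the $N$ agents have been served or have lost their star. The others, of whom there is at least one, form at least $N(N-1)/6-N(u-1)\ge N(u-1)$ nested pairs. So one of them, $a$, satisfies $X'_a\subseteq X'_b$ for at least $u-1$ others $b$. Keep $a$ and $u'-1$ such agents, and drop the rest of $P$. Every remaining part that meets the open edge $xw$ contains $w$. We may therefore remove this open edge from the cake and from all parts, without changing their connectivity or which of them intersect.

Now $X'_a$ is an arc of the only remaining cycle, and contains no branching point. Among $X'_a$ and the remaining parts of unserved agents in $M$ that lie inside it, choose an inclusion-minimal one, $Y$. It meets just one part of each kept agent of $P$. It meets at most two parts of each unserved agent in $M$: at most one part can leave $Y$ through each end, so a third would be properly contained in $Y$. Give $Y$ to its owner. The other $m'-1$ agents keep at least $m'-1$ parts each and no cycle remains, so Fact~\ref{fact:forest} completes the transversal.
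\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Suppose that $n$ agents with $n+2q-1$ parts each have no transversal. Let $c_{ij}+2$ be the number of parts of agent $i$ in copy $j$, so that $\sum_jc_{ij}=n-1$. By Fact~\ref{fact:forest}, any $p$ agents with $c_{ij}\ge p$ can be served in copy $j$.

Process the copies in order. For copy $j$, let $p_j$ be the largest $p\ge0$ such that at least $p$ unplaced agents have $c_{ij}\ge p$, and place there the $p_j$ unplaced agents with the largest $c_{ij}$. Some agent is never placed, and she has $c_{ij}\le p_j$ for all $j$. It follows that $\sum_jp_j=n-1$.

Consider all placements of $n-1$ agents in which copy $j$ receives $p_j$ agents, each with $c_{ij}\ge p_j$. Call a placed agent \emph{rich} if this inequality is strict, and choose a placement with the most rich agents. Call an agent \emph{regular} if $c_{ij}=p_j$ for all $j$.

The unplaced agent $i$ is regular. Otherwise, $c_{ij}>p_j$ for some $j$. If all agents in copy $j$ are rich, she can join them, giving a transversal. If not, she can replace one who is not rich, contradicting our choice. Any placed agent who is not rich can be exchanged with the unplaced agent without changing the number of rich agents, so she is regular as well.

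Choose a copy $j$ with the fewest regular agents, say $u-1$. Let $M$ be its set of rich agents, and let $P$ be the set of all regular agents. Then $|P|\ge q(u-1)+1$, and Lemma~\ref{lem:k4} applies to copy $j$ with $m=p_j+1$. It serves $M$ and $u$ regular agents there. The other regular agents exactly fill the places of the regular agents in the other copies. This gives a transversal, a contradiction.
\end{proof}

For a connected example, add a vertex adjacent to all others. This raises $\fvs$ by one, and raises $\mmsrank$ by at most one, since each agent can discard her part containing the new vertex.

\section{Positive Separation}\label{sec:separation}

We now let $s>0$. The parameter $\mmsrank(G)$ retains its meaning for $s=0$. The next result removes the assumption on edge lengths from Theorem~4.5 of~\cite{ESS}. For the graphs in Theorem~\ref{thm:strict}, it also lowers the bound.

\begin{theorem}\label{thm:separation}
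Let $s>0$, and let $G$ have arbitrary edge lengths. For any $n$ agents with monotone valuations, a $1$-out-of-$(n+\mmsrank(G))$ maximin allocation exists. In particular, a $1$-out-of-$(n+\fvs(G))$ maximin allocation exists.
\end{theorem}

\begin{proof}
For a connected piece $X$, let $X^+$ be the set of points at distance less than $s/2$ from $X$. This is again a connected piece. Two pieces $X$ and $Y$ are at distance less than $s$ if and only if $X^+\cap Y^+\ne\emptyset$. One direction is the triangle inequality. For the other, take the midpoint of a path of length less than $s$ from $X$ to $Y$.

Replace every part $X$ of every agent's optimal partition by $X^+$. Each agent's enlarged parts are disjoint, so by Fact~\ref{fact:equiv} they have a transversal. The corresponding original parts are at distance at least $s$ from one another.
\end{proof}

Theorem~\ref{thm:ordinal} has no such extension. Take $K_{k,k}$ with edges of length $2s/3$ and two additive agents, each of whom values only tiny intervals next to the vertices on her own side. Both have a positive $1$-out-of-$k$ maximin share, but they cannot both receive positive value.

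\section{Discussion}

We have shown that, without separation, additive and monotone valuations behave very differently on graphical cakes. For monotone valuations, the worst-case number of extra parts is proportional to the feedback vertex set number. For additive valuations, $n-2$ extra parts suffice on every graph, and about $n/2$ may be needed.

The exact constants remain open. Open Problem~\ref{open:additive} is unresolved already for $n=4$, a case that was settled only recently even without connectivity constraints~\cite{Schwerdtfeger}. We also do not know the best ratio in Theorem~\ref{thm:third}. Finally, our additive guarantees rest on a fixed-point argument, and it would be interesting to find an efficient algorithm that attains them when the agents' partitions are given.

\end{document}
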